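\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\frac12}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Super duality by parabolic induction]{Super Duality for the General Linear Superalgebra by Parabolic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

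\begin{abstract}
We give a short proof of the super duality theorem of Cheng and Lam, which identifies parabolic BGG categories of $\gl(m+\infty)$ and $\gl(m|\infty)$. We write down an inverse of their truncation functors and verify it by computations in $\gl(2)$ and $\gl(1|1)$. The equivalence holds on larger categories, defined only by a positivity condition on weights. The irreducible character formula is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The characters of the finite-dimensional irreducible $\gl(m|n)$-modules, sought since the work of Kac \cite{K}, were determined by Serganova \cite{Se} and, by another method, by Brundan \cite{B}. Cheng, Wang and Zhang \cite{CWZ} found that for $n\to\infty$ Brundan's answer is governed by the Kazhdan--Lusztig polynomials of $\gl(m+\infty)$. They conjectured that an equivalence of categories, called \emph{super duality}, is responsible for this. Cheng and Wang \cite{CW1} extended the conjecture to more general parabolic subalgebras.

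Cheng and Lam proved the conjecture in \cite[Theorem 5.1]{CL}. They embedded $\G=\gl(m+\infty)$ and $\ov\G=\gl(m|\infty)$ in a third Lie superalgebra $\wt\G$, and showed that two truncation functors
\[
\mc O^f_Y\xleftarrow{\ T\ }\wt{\mc O}^f_Y\xrightarrow{\ \ov T\ }\ov{\mc O}^f_Y
\]
are equivalences. Their proof matches parabolic Verma modules and irreducible modules by odd reflections, and shows that the former have finite length. It then compares Lie superalgebra cohomology groups, passes to extension groups through a relative Koszul resolution, and ends with inductions on $\Hom$ and $\operatorname{Ext}^1$. The method was developed further in \cite{CLW1,CLW2,CLW3} and \cite[Chapter 6]{CW2}. Two other approaches are known to us. Brundan and Stroppel \cite{BS} treat the maximal parabolic case by describing both sides with diagram algebras. Leonard \cite{Le} obtains a graded form of super duality from the uniqueness of tensor product categorifications, building on \cite{BLW}.

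Our aim is to prove the theorem of Cheng and Lam by exhibiting the inverse functor. Truncation discards a set of indices and keeps the weight spaces whose coordinates vanish at those indices. To go back, we induce from a parabolic subalgebra having the discarded indices as one block, and divide by the largest submodule that misses the original module. This parabolic subalgebra is not the one that defines the BGG category. Two facts have to be checked: truncation kills no non-zero module (Lemma~\ref{lem:detect}), and the inverse construction creates no weight with a negative coordinate at a positive index (Lemma~\ref{lem:fund}). Each comes down to a computation in $\gl(2)$ or $\gl(1|1)$.

The resulting equivalence (Theorem~\ref{thm:main}) rests on the PBW theorem alone, and holds for all integral weight modules whose coordinates at the positive indices are non-negative. To see that it preserves the BGG categories and their labels we need, beyond elementary module theory, only classical Schur--Weyl duality and Pieri's rules. No odd reflection, extension group, finite length theorem or categorification enters, and no result of \cite{CL} is assumed.

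Several ingredients are borrowed. The algebra $\wt\G$, the truncation functors, and the argument for Proposition~\ref{prop:homology} are due to Cheng and Lam. Inducing and then dividing by the largest submodule invisible to a truncation is a standard device. Green \cite[Chapter 6]{G} uses it for idempotent truncations of Schur algebras, and his comparison of polynomial representations in different ranks is the classical model for Theorem~\ref{thm:main}. The last step in Lemma~\ref{lem:fund} is the familiar singular vector computation for $\mf{sl}(2)$. Polynomiality over an infinite Levi factor is also central in the work of Entova-Aizenbud \cite{E} and of Sam and Snowden \cite{SS}. What we have not found in the literature is the observation that Lemmas~\ref{lem:detect} and \ref{lem:fund} make this device an inverse of the functors of Cheng and Lam.

Section~\ref{sec:def} contains the definitions. The inverse functor is constructed in Section~\ref{sec:ind}. In Section~\ref{sec:char} we match highest weight modules and derive the character formula, and in Section~\ref{sec:SD} we deduce super duality.

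We work over $\C$, and write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The conjugate of a partition $\nu$ is $\nu'$. If $\nu$ has size $d$, then $\Sigma^\nu$ is the corresponding irreducible module of the symmetric group $\mf S_d$. Enveloping algebras are denoted by $\mc U(\cdot)$.

\section{The Lie Superalgebras $\G_J$}\label{sec:def}

\subsection{The Lie superalgebra $\G_J$ and its subalgebras}

Fix $m\in\Z_+$ and put $H=\{-m,\ldots,-1\}$, which is empty for $m=0$. The letter $J$ always denotes an \emph{infinite} subset of $\hf\N$. An index in $H\cup J$ is even if it is an integer, and odd otherwise. The Lie superalgebra $\G_J$ has basis $E_{ab}$, $a,b\in H\cup J$, where $E_{ab}$ is even exactly when $a$ and $b$ have the same parity, and
\[
[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-(-1)^{|E_{ab}||E_{cd}|}\delta_{da}E_{cb}.
\]
The three algebras of \cite{CL} are
\[
\G=\G_{\N},\qquad \ov\G=\G_{\hf+\Z_+},\qquad \wt\G=\G_{\hf\N}.
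\]
The $E_{rs}$ with $r,s\in J$ span a subalgebra $\gl(V_J)$, whose natural module $V_J$ has a homogeneous basis indexed by $J$. For $m=0$ we have $\G_J=\gl(V_J)$.

Weights refer to the span of the $E_{aa}$. We write $\gamma_a=\gamma(E_{aa})$ for the coordinates of a weight $\gamma$, and $\ep_a$ for the weight with coordinates $\delta_{ab}$. By a \emph{weight module} we mean a module $M=\bigoplus_\gamma M_\gamma$ whose weights are finite $\Z$-linear combinations of the $\ep_a$. We give $M_\gamma$ the parity of $\sum_{r\text{ odd}}\gamma_r$. Then all submodules are graded and all homomorphisms are even.

Highest weights refer to the Borel subalgebra $\mf b_J$ spanned by the $E_{ab}$ with $a\le b$. A weight is a sum of positive roots in at most finitely many ways, so highest weight modules have finite-dimensional weight spaces.

Fix $Y\subseteq\{-m,\ldots,-2\}$. Let $\mf l^{<0}\subseteq\gl(m)$ be generated by the $E_{ii}$, $i\in H$, and the $E_{j,j+1}$ and $E_{j+1,j}$, $j\in Y$. Put
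\[
\mf l_J=\mf l^{<0}\oplus\gl(V_J),\qquad \mf p_J=\mf l_J+\mf b_J .
\]
The opposite nilradical $\mf u_J^-$ of $\mf p_J$ is spanned by the $E_{ab}\notin\mf l_J$ with $a>b$. Note that $b\in H$ for all of these.

\subsection{Parametrization of highest weights}\label{sec:param}

Let $\nu$ be a partition, and let $r$ run through $J$ in increasing order. At step $r$, delete from what remains of the Young diagram of $\nu$ its top row if $r$ is even, and its leftmost column if $r$ is odd. Let $\nu^J_r$ be the number of boxes deleted at step $r$, and put $\nu^J=\sum_{r\in J}\nu^J_r\ep_r$.

Let $\mc P_Y$ be the set of pairs $\la=(\la^{<0},\la_+)$, where $\la_+$ is a partition and $\la^{<0}=\sum_{i\in H}\la_i\ep_i$ has integer coordinates with $\la_j\ge\la_{j+1}$ for $j\in Y$. Put $\la^J=\la^{<0}+(\la_+)^J$.

\begin{example}
For $J=\N$ the coordinates of $\nu^J$ are the parts of $\nu$, and for $J=\hf+\Z_+$ they are the parts of $\nu'$. For $J=\hf\N$ and $i\in\N$ we get
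\[
\nu^J_{i-1/2}=\max(\nu'_i-i+1,0),\qquad \nu^J_i=\max(\nu_i-i,0).
\]
In these three cases $\la^J$ is therefore the weight denoted in \cite{CL} by $\la$, $\la^\natural$ and $\la^\theta$, respectively.
\end{example}

For $\la\in\mc P_Y$ let $F_J(\la)$ be the irreducible $\mf l_J$-module of highest weight $\la^J$. Letting the nilradical of $\mf p_J$ act by zero, we form the parabolic Verma module
\[
K_J(\la)=\mc U(\G_J)\otimes_{\mc U(\mf p_J)}F_J(\la).
\]
It has a unique irreducible quotient $L_J(\la)$, the irreducible $\G_J$-module of highest weight $\la^J$.

\subsection{Categories of $\G_J$-modules}\label{sec:cat}

Put
\[
\Gamma_J=\sum_{i\in H}\Z\ep_i+\sum_{r\in J}\Z_+\ep_r,
\]
and let $\mc C_J$ be the category of all weight modules over $\G_J$ with weights in $\Gamma_J$. It is closed under submodules and quotients.

Following \cite[Section 2.5]{CL}, let $\mc O_J$ be the category of weight modules $M$ over $\G_J$ such that
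\begin{itemize}
\item[(O1)] the weight spaces of $M$ are finite-dimensional;
\item[(O2)] over $\mf l_J$, the module $M$ is a direct sum of modules $F_J(\mu)$, $\mu\in\mc P_Y$;
\item[(O3)] there is a finite or infinite chain of submodules $M=X_0\supseteq X_1\supseteq\cdots$, with zero intersection, whose successive quotients are of the form $L_J(\mu)$, $\mu\in\mc P_Y$.
\end{itemize}
Let $\mc O^f_J$ be its full subcategory of modules of finite length. For $J=\N$, $\hf+\Z_+$ and $\hf\N$ this is the category $\mc O_Y^f$, $\ov{\mc O}^f_Y$ and $\wt{\mc O}^f_Y$, respectively.

\begin{rem}
The condition on the intersection in (O3) is not spelled out in \cite{CL}. Our proof works with or without it. Also, \cite{CL} at first admits arbitrary $\Z_2$-gradations and inhomogeneous morphisms, and then reduces to the parity fixed above. The two conventions give equivalent categories. Indeed, an arbitrarily graded weight module is the direct sum of a submodule with our parity and a submodule with the opposite parity, and the latter is isomorphic to its parity shift by an odd map.
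\end{rem}

\section{Truncation and Parabolic Induction}\label{sec:ind}

From now on $J\subseteq J'$ are infinite subsets of $\hf\N$, and $D=J'\setminus J$. We shall use the following remark several times. Suppose that $E_{rr}$ has no negative eigenvalue on a weight module $M$. Then, for $v\in M$,
\begin{equation}\label{eq:kill}
E_{rr}v=0\quad\Longrightarrow\quad E_{ar}v=0\ \text{ for all }a,
\end{equation}
because $E_{ar}$ lowers the eigenvalue of $E_{rr}$ by one when $a\ne r$.

\subsection{The functor $T$}

The \emph{depth} of a weight $\gamma$ of $\G_{J'}$ is $\sum_{r\in D}\gamma_r$. For a weight module $M$, let $M^d$ be the sum of its weight spaces of depth $d$. In particular $\G_{J'}=\G^{-1}\oplus\G^0\oplus\G^1$, where
\[
\G^{1}=\operatorname{span}\{E_{ra}\},\qquad \G^{-1}=\operatorname{span}\{E_{ar}\}\qquad(r\in D,\ a\in H\cup J),
\]
and $\G_J\subseteq\G^0$. The elements of $\G^1$ supercommute with each other.

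The weights of depth zero in $\Gamma_{J'}$ are those in $\Gamma_J$. Hence we have an exact \emph{truncation functor}
\[
T:\mc C_{J'}\longrightarrow\mc C_J,\qquad T(M)=M^0 .
\]
The functors $T$ and $\ov T$ of \cite{CL} are the cases $J=\N$ and $J=\hf+\Z_+$, with $J'=\hf\N$.

\begin{lem}\label{lem:detect}
Let $M\in\mc C_{J'}$. Every weight space of $M$ admits an injective linear map into a weight space of $T(M)$. In particular, $T(M)=0$ implies $M=0$.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma_{J'}$ have positive depth, and choose $r\in D$ with $\gamma_r>0$. Since $J$ is infinite, there is $s\in J$ with $\gamma_s=0$. For $v\in M_\gamma$ we have $E_{rs}v=0$ by \eqref{eq:kill}, so that
\[
E_{rs}E_{sr}v=[E_{rs},E_{sr}]v=(E_{rr}\pm E_{ss})v=\gamma_rv .
\]
Thus $E_{sr}$ maps $M_\gamma$ injectively into $M_{\gamma+\ep_s-\ep_r}$, whose depth is smaller by one. The lemma follows by induction on the depth.
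\end{proof}

\subsection{The functor $S$}

Let $\mf q=\G^0\oplus\G^{-1}$. Then $\mf q=\G_J\oplus\mf k$, where
\[
\mf k=\operatorname{span}\{E_{ar}\mid r\in D,\ a\in H\cup J'\}
\]
is an ideal of $\mf q$. Given $N\in\mc C_J$, let $\mf k$ act on $N$ by zero, and put
\[
I(N)=\mc U(\G_{J'})\otimes_{\mc U(\mf q)}N\cong\mc U(\G^1)\otimes N .
\]
This is a weight module with $I(N)^0=N$, and $I(N)^d$ is spanned by the \emph{monomials}
\begin{equation}\label{eq:mono}
E_{r_1a_1}\cdots E_{r_da_d}\,v\qquad(r_i\in D,\ a_i\in H\cup J,\ v\in N\text{ a weight vector}).
\end{equation}
Every submodule of $I(N)$ is graded by depth. So there is a largest submodule $R(N)$ with $R(N)^0=0$, and we define
\[
S(N)=I(N)/R(N).
\]
This is functorial in $N$, since induced homomorphisms preserve depth. We have $S(N)^0=N$. Moreover,
\begin{equation}\label{eq:nosing}
x\in S(N)^d,\quad d>0,\quad \G^{-1}x=0\quad\Longrightarrow\quad x=0 .
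\end{equation}
Indeed, the submodule generated by such an $x$ is $\mc U(\G^1)\mc U(\G^0)x$. It has no component of depth zero, so it vanishes by the maximality of $R(N)$.

\subsection{The positivity lemma}

\begin{lem}\label{lem:fund}
If $N\in\mc C_J$, then $S(N)\in\mc C_{J'}$.
\end{lem}

\begin{proof}
For $r\in D$, the eigenvalue of $E_{rr}$ on \eqref{eq:mono} is the number of $i$ with $r_i=r$, which is non-negative. So fix $s\in J$, and suppose that $E_{ss}$ has a negative eigenvalue on $S(N)^d$, with $d$ minimal. Then $d>0$, and some monomial $x\ne0$ of the form \eqref{eq:mono} in $S(N)^d$ has negative eigenvalue.

For each $i$ we can write $x=\pm E_{r_ia_i}x_i$, where $x_i\ne0$ is a monomial of depth $d-1$. By minimality, the eigenvalue of $E_{ss}$ on $x_i$ is a non-negative integer. The factor $E_{r_ia_i}$ lowers it by one if $a_i=s$, and preserves it otherwise. Therefore
\[
a_1=\cdots=a_d=s\qquad\text{and}\qquad E_{ss}x=-x .
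\]
We show that $E_{br}x=0$ for all $b\in H\cup J$ and $r\in D$. This contradicts \eqref{eq:nosing}.

If $b\ne s$, then $E_{br}x$ lies in the $(-1)$-eigenspace of $E_{ss}$ on $S(N)^{d-1}$, which is zero.

For $b=s$, put $e=E_{sr}$ and $f=E_{rs}$, and let $p$ be the number of $i$ with $r_i=r$. Moving these factors to the left, we get $x=f^py$ with
\[
E_{rr}y=0,\qquad E_{ss}y=(p-1)y .
\]
As $E_{rr}$ has no negative eigenvalue on $S(N)$, \eqref{eq:kill} gives $ey=0$. This settles the case $p=0$, so let $p\ge1$. If $r$ and $s$ have the same parity, then $e$, $h=E_{ss}-E_{rr}$ and $f$ form an $\mf{sl}(2)$-triple, and
\[
ex=ef^py=p\,f^{p-1}(h-p+1)y=0 .
\]
If they have opposite parities, then $f^2=0$. Hence $p=1$, and
\[
ex=[e,f]y=(E_{ss}+E_{rr})y=0 .\qedhere
\]
\end{proof}

\subsection{Equivalence of the categories $\mc C_{J'}$ and $\mc C_J$}

\begin{thm}\label{thm:main}
The functor $T:\mc C_{J'}\to\mc C_J$ is an equivalence of categories, with quasi-inverse $S$.
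\end{thm}

\begin{proof}
By Lemma~\ref{lem:fund}, $S$ is a functor from $\mc C_J$ to $\mc C_{J'}$, and $TS(N)=N$.

Let $M\in\mc C_{J'}$. By \eqref{eq:kill}, $\mf k$ annihilates $T(M)$. So there is a natural homomorphism $\pi:I(TM)\to M$ which is the identity in depth zero. The cokernel of $\pi$ and the submodule $\pi(R(TM))$ belong to $\mc C_{J'}$ and are killed by $T$. Both vanish by Lemma~\ref{lem:detect}. Thus $\pi$ is surjective and $R(TM)\subseteq\ker\pi$. The opposite inclusion holds because $(\ker\pi)^0=0$. Hence $\pi$ induces a natural isomorphism $ST(M)\cong M$.
\end{proof}

\section{Highest Weight Modules and Character Formulae}\label{sec:char}

\subsection{Modules over the Levi subalgebra}

We use two classical facts; see \cite[Theorem 6.3]{FH} and \cite[Sections I.5 and I.7]{M}. Let $\nu$ be a partition of $d$.
\begin{itemize}
\item (Schur--Weyl duality.) For $n\ge d$, the $\gl(n)$-module $\Hom_{\mf S_d}(\Sigma^\nu,(\C^n)^{\otimes d})$ is irreducible.
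\item (Pieri's rules.) Let $\mu$ be a partition of $d-k$, and let $\chi$ be the trivial (respectively, sign) character of $\mf S_k$. Then $\Sigma^\nu$ occurs in $\operatorname{Ind}_{\mf S_{d-k}\times\mf S_k}^{\mf S_d}(\Sigma^\mu\otimes\chi)$ if and only if $\mu\subseteq\nu$ and $\nu/\mu$ is a horizontal (respectively, vertical) strip.
\end{itemize}

Let $\mf S_d$ permute the factors of $V_J^{\otimes d}$ according to the sign rule. This action commutes with $\gl(V_J)$, so we have a $\gl(V_J)$-module
\[
V_J^\nu=\Hom_{\mf S_d}(\Sigma^\nu,V_J^{\otimes d}).
\]
The next lemma goes back to Sergeev \cite{Sv} and to Berele and Regev \cite{BR}; see \cite{CK} for $J=\hf\N$. We include a proof, since Theorem~\ref{thm:main} provides a short one.

\begin{lem}\label{lem:schur}
The $\gl(V_J)$-module $V_J^\nu$ is irreducible of highest weight $\nu^J$, and $T(V^\nu_{J'})=V_J^\nu$.
\end{lem}

\begin{proof}
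The last assertion holds because $T(V_{J'}^{\otimes d})=V_J^{\otimes d}$. The module $V_\N^\nu$ is an increasing union of irreducible $\gl(n)$-modules, so it is irreducible. Theorem~\ref{thm:main} with $m=0$, applied to $\N\subseteq\hf\N$ and then to $J\subseteq\hf\N$, shows that $V_J^\nu$ is irreducible.

As an $\mf S_d$-module, a non-zero weight space $(V_J^{\otimes d})_\gamma$ is induced from the character of $\prod_r\mf S_{\gamma_r}$ that is trivial on the factors with $r$ even and is the sign on those with $r$ odd. By Pieri's rules, $\gamma$ is therefore a weight of $V_J^\nu$ exactly when $\nu$ can be built through a chain of Young diagrams as follows. For each $r\in J$, in increasing order, one adds a strip of $\gamma_r$ boxes, horizontal for $r$ even and vertical for $r$ odd.

The rows and columns deleted in Section~\ref{sec:param} form such a sequence of strips, so $\nu^J$ is a weight. Suppose that another sequence agrees with this one before step $r$. The unused part of $\nu$ is then a translated Young diagram, and the next strip is a Young subdiagram of it. That strip lies in the top row if it is horizontal, and in the leftmost column if it is vertical. Hence $\nu^J$ is the lexicographically largest weight of $V_J^\nu$. Its weight space is thus annihilated by all $E_{rs}$ with $r<s$.
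\end{proof}

Let $F^{<0}(\la)$ be the finite-dimensional irreducible $\mf l^{<0}$-module of highest weight $\la^{<0}$. Since $\mc U(\mf l^{<0})$ maps onto its algebra of linear endomorphisms, its tensor product with an irreducible $\gl(V_J)$-module is irreducible over $\mf l_J$. Lemma~\ref{lem:schur} now gives
\begin{equation}\label{eq:F}
F_J(\la)=F^{<0}(\la)\otimes V_J^{\la_+},\qquad T(F_{J'}(\la))=F_J(\la).
\end{equation}
Here and below we also write $T(M)=M^0$ for $\mf l_{J'}$-modules. In particular the weights of $F_J(\la)$ lie in $\Gamma_J$.

\begin{lem}\label{lem:levi}
Let $M$ and $N$ be weight modules over $\mf l_{J'}$ with weights in $\Gamma_{J'}$.
\begin{itemize}
\item[(i)] The map $T:\Hom_{\mf l_{J'}}(M,N)\to\Hom_{\mf l_J}(TM,TN)$ is bijective.
\item[(ii)] We have $M\cong\bigoplus_\mu F_{J'}(\mu)^{\oplus n_\mu}$ if and only if $T(M)\cong\bigoplus_\mu F_J(\mu)^{\oplus n_\mu}$.
\end{itemize}
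\end{lem}

\begin{proof}
By Theorem~\ref{thm:main} with $m=0$, an $\mf l_J$-homomorphism $TM\to TN$ extends uniquely to a $\gl(V_{J'})$-homomorphism $\psi:M\to N$. For $z\in\mf l^{<0}$, the map $z\psi-\psi z$ is a $\gl(V_{J'})$-homomorphism extending zero, so it is zero. This proves (i). A fully faithful functor reflects isomorphism of objects, so (ii) follows from (i) and \eqref{eq:F}.
\end{proof}

\subsection{Parabolic Verma modules and irreducible modules}

The following contains \cite[Theorem 3.6]{CL}.

\begin{thm}\label{thm:match}
For $\la\in\mc P_Y$, the modules $K_{J'}(\la)$ and $L_{J'}(\la)$ lie in $\mc C_{J'}$, and
\[
T(K_{J'}(\la))\cong K_J(\la),\qquad T(L_{J'}(\la))\cong L_J(\la).
\]
\end{thm}

\begin{proof}
By the PBW theorem, $K_{J'}(\la)=\mc U(\mf u^-_{J'})\otimes F_{J'}(\la)$. Both factors have weights in $\Gamma_{J'}$. So $K_{J'}(\la)$ and its quotients lie in $\mc C_{J'}$, and the depth zero part of $K_{J'}(\la)$ is the tensor product of the depth zero parts, namely $\mc U(\mf u_J^-)\otimes F_J(\la)$. The inclusion of $\mf p_J$-modules $F_J(\la)\subseteq F_{J'}(\la)$ therefore induces an isomorphism $K_J(\la)\to T(K_{J'}(\la))$. By Theorem~\ref{thm:main}, $T(L_{J'}(\la))$ is then an irreducible quotient of $K_J(\la)$.
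\end{proof}

\subsection{Irreducible characters}

The next result contains \cite[Theorem 3.16]{CL}. In an infinite sum of characters, each weight is required to occur in only finitely many non-zero terms.

\begin{thm}\label{thm:char}
Let $\la\in\mc P_Y$, and write $\ch L_\N(\la)=\sum_{\mu\in\mc P_Y}a_{\mu\la}\ch K_\N(\mu)$. Then, for every $J$,
\[
\ch L_J(\la)=\sum_{\mu\in\mc P_Y}a_{\mu\la}\ch K_J(\mu).
\]
\end{thm}

\begin{proof}
Let $M_J$ stand for $K_J(\mu)$ or $L_J(\mu)$. The $\mf l_J$-module $\mf u_J^-$ is the direct sum of $\mf u_J^-\cap\gl(m)$ and $(\C^m)^*\otimes V_J$. So, over $\mf l_J$, the module $M_J$ is a quotient of a direct sum of modules $A\otimes V_J^{\otimes d}$, with $A$ a finite-dimensional weight module over $\mf l^{<0}$. Now $A$ is completely reducible and $V_J^{\otimes d}=\bigoplus_\nu V_J^\nu\otimes\Sigma^\nu$. By \eqref{eq:F}, $M_J$ satisfies (O2).

Comparing each $J$ with $\hf\N$, we see from Lemma~\ref{lem:levi}(ii) and Theorem~\ref{thm:match} that the multiplicities in (O2) do not depend on $J$. Hence
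\[
\ch M_J=\sum_{\alpha,\nu}c_{\alpha\nu}(M)\,e^\alpha\ch V_J^\nu,
\]
where $\alpha$ runs over $\sum_{i\in H}\Z\ep_i$, $\nu$ runs over partitions, and the $c_{\alpha\nu}(M)\in\Z_+$ do not depend on $J$. The characters $\ch V_\N^\nu$ are the Schur functions. They are linearly independent, and there are finitely many of each degree. The formula for $J=\N$ thus gives
\[
c_{\alpha\nu}(L(\la))=\sum_\mu a_{\mu\la}\,c_{\alpha\nu}(K(\mu)).
\]
This sum is finite, because $c_{\alpha\nu}(K(\mu))\ne0$ forces $\alpha+\nu^\N$ to be a weight of $K_\N(\mu)$. Multiply by $e^\alpha\ch V_J^\nu$ and sum over $\alpha$ and $\nu$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}

Homology is not needed for super duality, but we record the comparison of \cite[Theorem 4.4]{CL}, with the argument given there.

\begin{prop}\label{prop:homology}
For $M\in\mc C_{J'}$ and $n\ge0$, we have $T(H_n(\mf u^-_{J'};M))\cong H_n(\mf u_J^-;TM)$ as $\mf l_J$-modules. Consequently, for $\la,\mu\in\mc P_Y$, the number
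\[
\dim\Hom_{\mf l_J}\big(F_J(\mu),H_n(\mf u_J^-;L_J(\la))\big)
\]
does not depend on $J$.
\end{prop}

\begin{proof}
The standard complex $\Lambda(\mf u^-_{J'})\otimes M$ has weights in $\Gamma_{J'}$, and its differential commutes with $\mf l_{J'}$. Its depth zero summand is the standard complex $\Lambda(\mf u_J^-)\otimes TM$. This proves the first assertion. The second follows from \eqref{eq:F}, Lemma~\ref{lem:levi}(i) and Theorem~\ref{thm:match}.
\end{proof}

\begin{rem}
For $J=\N$, these dimensions and the $a_{\mu\la}$ are given by classical Kazhdan--Lusztig theory, and \cite[Theorem 4.7]{CW1} identifies the polynomials involved with those of Brundan. With these two outside results, Theorem~\ref{thm:char} and Proposition~\ref{prop:homology} yield the parabolic Brundan conjecture and its homological form, exactly as in \cite[Remark 3.17 and Theorem 4.6]{CL}. We have nothing to add to that deduction.
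\end{rem}

\section{Super Duality}\label{sec:SD}

We now obtain \cite[Theorem 5.1]{CL}, for every $m$ and $Y$, together with its analogue for modules of infinite length.

\begin{thm}\label{thm:SD}
For all infinite $J\subseteq J'\subseteq\hf\N$, truncation gives equivalences $\mc O_{J'}\to\mc O_J$ and $\mc O^f_{J'}\to\mc O^f_J$, with quasi-inverse $S$. In particular:
\begin{itemize}
\item[(i)] the functor $T:\wt{\mc O}_Y^f\to\mc O_Y^f$ is an equivalence;
\item[(ii)] the functor $\ov T:\wt{\mc O}_Y^f\to\ov{\mc O}_Y^f$ is an equivalence;
\item[(iii)] with $S$ taken for $\N\subseteq\hf\N$, the functor $\ov T\circ S:\mc O_Y^f\to\ov{\mc O}_Y^f$ is an equivalence.
\end{itemize}
\end{thm}

All that remains is to follow the defining conditions through $T$.

\begin{lem}\label{lem:conditions}
Let $M\in\mc C_{J'}$. Each of the conditions \textup{(O1)}, \textup{(O2)}, \textup{(O3)}, and that of having finite length, holds for $M$ if and only if it holds for $T(M)$.
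\end{lem}

\begin{proof}
For (O1) this follows from Lemma~\ref{lem:detect}, and for (O2) it is Lemma~\ref{lem:levi}(ii). By Theorem~\ref{thm:main}, $X\mapsto T(X)$ is an isomorphism from the ordered set of submodules of $M$ onto that of $T(M)$. So it matches chains and their intersections, and $M$ and $T(M)$ have the same length. For submodules $X\supseteq X'$ of $M$ we have $T(X/X')=T(X)/T(X')$. By Theorems~\ref{thm:main} and \ref{thm:match}, this is isomorphic to $L_J(\mu)$ if and only if $X/X'\cong L_{J'}(\mu)$. This settles (O3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SD}]
By (O2) and \eqref{eq:F}, $\mc O_J$ is a full subcategory of $\mc C_J$, and likewise for $J'$. Lemma~\ref{lem:conditions} shows that $T$ maps $\mc O_{J'}$ into $\mc O_J$ and $\mc O^f_{J'}$ into $\mc O^f_J$. Applied to $M=S(N)$, for which $T(M)=N$, it shows that $S$ maps $\mc O_J$ into $\mc O_{J'}$ and $\mc O^f_J$ into $\mc O^f_{J'}$. These functors are quasi-inverse by Theorem~\ref{thm:main}. Taking $J'=\hf\N$, with $J=\N$ and $J=\hf+\Z_+$, gives (i) and (ii), and hence (iii).
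\end{proof}

\begin{rem}
By Theorem~\ref{thm:match}, $\ov T\circ S$ sends the parabolic Verma and irreducible $\G$-modules of highest weight $\la$ to the corresponding $\ov\G$-modules of highest weight $\la^\natural$. The equivalences of Theorem~\ref{thm:main} also respect tensor products, since $(M\otimes N)^0=M^0\otimes N^0$ when all depths are non-negative.
\end{rem}

\begin{rem}
In Section~\ref{sec:ind} the infinitude of $J$ is used only once, to find an index $s$ with $\gamma_s=0$ in Lemma~\ref{lem:detect}. It is needed there: truncation from $\N$ to $\{1,\ldots,n\}$ kills $\Lambda^{n+1}V_\N$.
\end{rem}

\end{document}
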